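\documentclass{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\mP}{{\mathbb P}}
\newcommand{\mH}{{\mathbb H}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\fe}{{\mathfrak e}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fj}{{\mathfrak j}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fr}{{\mathfrak r}}
\newcommand{\fs}{{\mathfrak s}}
\newcommand{\dif}{{\rm d}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{condition}[theorem]{Condition}
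\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{\Large\bf Classification of finite dimensional filters for\\ reversible Markov signals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when the optimal filter of a reversible Markov signal observed in white noise is finite dimensional. The signal may be a diffusion, a jump process or a chain, and the sensor need only be measurable. We assume that the associated Schr\"odinger operator has an integrable ground state. There are exactly two possibilities. Either the law of the filter is infinite dimensional for every admissible prior and at every positive time, or the model contains a tensor product of a Kalman--Bucy system and a finite matrix system of Wonham type, which gives an explicit finite dimensional filter. This solves, for this class of signals, the classification problem that goes back to Brockett and Mitter. The main step is to show that a finite dimensional filter for a single prior forces the estimation algebra to act through a finite dimensional quotient.
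\end{abstract}

\section{Introduction and Main results}
\subsection{Introduction}

The conditional law of a hidden Markov process, given noisy observations of it, takes its values in a space of measures. In a few cases it can be computed exactly from finitely many statistics. The classical ones are the filter of Kalman and Bucy \cite{KB} for linear systems, the filter of Wonham \cite{Wo} for finite chains, and the filter of Bene\v s \cite{Be}, which reduces to the linear case by a change of measure. Whether there are others has been a basic question of filtering theory since about 1980.

Brockett and Clark \cite{BrC} and Mitter \cite{Mi} proposed to study it through the \emph{estimation algebra}, the Lie algebra generated by the operators in the Zakai equation. Brockett \cite{Br} asked for a classification of the finite dimensional ones. For diffusions on $\R^d$, structure theorems were obtained in \cite{DTWY} for gradient drifts and in \cite{YH} for algebras of maximal rank. Recently Kang, Salmon and Yau \cite{KSY} proved that the estimation algebra of an elliptic diffusion on a closed manifold is infinite dimensional unless the sensor is constant.

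These results concern the algebra, and they do not by themselves decide whether a filter exists. A smooth recursive filter only gives a homomorphism from the estimation algebra into a Lie algebra of vector fields, and the image may be infinite dimensional. Such homomorphisms were excluded for the cubic sensor in \cite{HMS}. Further non-existence theorems for smooth filters were proved in \cite{CM}. Ocone \cite{Oc} and Ocone and Pardoux \cite{OP} used Malliavin calculus to reach conclusions about the law of the filter, for diffusions whose estimation algebra is sufficiently rich. We know of no earlier necessary and sufficient condition on the model for the law of the filter to be finite dimensional, and of no classification that treats diffusions and jump processes together.

\vskip 0.2cm
We give such a classification for reversible signals. Let $X$ be a Markov process with generator $L$, symmetric with respect to a measure $m$, and let
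\begin{equation}\label{obs}
 Y_t=\int_0^t h(X_s)\,\dif s+W_t,\qquad
 \pi_t(\varphi)=\E\big[\varphi(X_t)\,\big|\,Y_s,\ s\le t\big],
\end{equation}
where $h=(h_1,\dots,h_p)$ and $W$ is an independent Brownian motion in $\R^p$. Put $H=-L+\frac12|h|^2$, and let $\Omega$ be its ground state. In informal terms, our result is the following; the precise statement is Theorem \ref{main}.

\vskip 0.2cm
\emph{The filter is finite dimensional for some prior if and only if, on an invariant subspace containing $\Omega$,}
\[
 H=(\text{harmonic oscillator})\otimes1+1\otimes(\text{matrix}),\qquad
 h_j=(\text{linear function})\otimes1+1\otimes(\text{matrix}).
\]
\emph{In all other cases the law of $\pi_t$ has absolutely continuous projections of every dimension.}
\vskip 0.2cm

For instance, a bounded sensor with infinite essential range never admits a finite dimensional filter, whatever the state space. Two difficulties have to be overcome.

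\begin{itemize}
\item Since $h$ is only measurable, the estimation algebra need not even be defined. We show that a filter whose law is finite dimensional has bounded rank as a function of piecewise linear observation paths. This produces a finite dimensional manifold of densities, on which all products of $H$ and the $h_j$ make sense. At this stage only an \emph{orbit} of the algebra is finite dimensional. Reversibility makes the algebra stable under adjoints, and this forces it to be finite dimensional on the space generated by the orbit; see Lemma \ref{rigid}. That lemma is an algebraic form of the classical fact that a Killing field is determined by its first jet at a point \cite{Ko}.

\item On a general state space there is no calculus of differential operators with which to classify the algebra. We use instead the single inequality $H\ge\frac12|h|^2$. It implies that the ideal generated by the sensor is the sum of a Heisenberg algebra and a compact semisimple algebra. These two summands give the Kalman--Bucy part and the Wonham part.
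\end{itemize}

Several ideas in the proof come from earlier work. The use of $H$ as a quantum Hamiltonian is due to Mitter \cite{Mi}. Absolute continuity of analytic Wiener functionals was studied by Kusuoka \cite{Ku}, and its relevance to filtering was pointed out in \cite{Oc}. The construction of a manifold at a point of maximal rank is Krener's \cite{Kr}. That semiboundedness makes abelian ideals central is familiar in the theory of highest weight representations \cite{Ne}, and the link between bounded generators and compact algebras goes back to Singer \cite{Si}. Reversibility is essential in our argument, and we do not treat non-reversible signals.

\subsection{Main results}

Let $E$ be a Polish space with a $\sigma$-finite Borel measure $m$. Let $X$ be a conservative Markov process on $E$ with right continuous paths, laws $\mP_x$ and transition semigroup $P_t$. Let $h:E\to\R^p$ be a Borel function. Throughout the paper we impose the two conditions below.

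\begin{condition}\label{c1}
The operators $P_t$ form a strongly continuous semigroup of self-adjoint contractions of $L^2(m)$. For $t>0$ they are positivity improving: $P_tf>0$ a.e. if $f\ge0$ and $f\ne0$. Moreover $\int_0^t|h(X_s)|^2\dif s<\infty$ $\mP_x$-a.s., for all $x$ and $t$.
\end{condition}

Let $L$ be the generator of $P_t$. We define, as form sums,
\[
 H=-L+\tfrac12|h|^2,\qquad H_u=H-u\cdot h,\quad u\in\R^p .
\]

\begin{condition}\label{c2}
The bottom of the spectrum of $H$ is an eigenvalue, with an eigenfunction $\Omega\in L^1(m)$.
\end{condition}

This eigenvalue is simple, and we normalise $\Omega$ so that $\Omega>0$ and $\|\Omega\|=1$; see Section \ref{s22}.

\begin{remark}
Condition \ref{c2} holds whenever $m$ is finite and $L$ has compact resolvent. This covers reversible elliptic diffusions on closed manifolds, symmetric stable processes on a torus, Brownian motion on the Sierpi\'nski gasket, reversible Ornstein--Uhlenbeck processes on $\R^d$ and the $M/M/\infty$ queue. It also holds for Brownian motion on $\R^d$ if $h$ is continuous and $|h|\to\infty$ at infinity.
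\end{remark}

A \emph{prior} is the law $\nu$ of $X_0$. We call it \emph{admissible} if $\nu P_s$ has a density in $L^2(m)$ for each $s>0$. Every prior with a square integrable density is admissible, and so is every Dirac mass when the transition densities are square integrable. We fix any family $\cC$ of bounded real Borel functions in $L^2(m)$ whose linear span is dense.

\begin{definition}\label{d1}
The filter is \emph{infinite dimensional at $(\nu,T)$} if for every $r\ge1$ there are $\varphi_1,\dots,\varphi_r\in\cC$ such that, under the prior $\nu$, the law of $(\pi_T(\varphi_1),\dots,\pi_T(\varphi_r))$ is absolutely continuous on $\R^r$.
\end{definition}

This property excludes every representation $\pi_T=\Gamma(\theta)$ in which $\theta$ is a random vector in some $\R^d$ and the functions $\Gamma(\cdot)(\varphi)$, $\varphi\in\cC$, are locally $\alpha$-H\"older for some $\alpha>0$. Indeed, the vector in Definition \ref{d1} would then lie in a set of Hausdorff dimension at most $d/\alpha$. No recursion for $\theta$, and no regularity of $\theta$ as a function of $Y$, is required. Some regularity of $\Gamma$ is unavoidable, because a measure can be coded measurably by one real number.

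Next we describe the exceptional models. Let $n\ge0$, $N\ge1$, $\omega_1,\dots,\omega_n>0$ and $\lambda_1,\dots,\lambda_n\in\R^p$. Let $S,k_1,\dots,k_p$ be Hermitian $N\times N$ matrices such that the $k_j$ commute. On $L^2(\R^n)\otimes\CC^N$ set
\begin{equation}\label{model}
 H^\circ=\sum_{a=1}^n\frac{\omega_a}2\big(-\partial_a^2+x_a^2-1\big)\otimes1+1\otimes S,\qquad
 h_j^\circ=\sum_{a=1}^n\lambda_{aj}x_a\otimes1+1\otimes k_j .
\end{equation}

\begin{definition}\label{d2}
The pair $(X,h)$ is of \emph{Kalman--Wonham type} if there are such data and a linear isometry $U:L^2(\R^n)\otimes\CC^N\to L^2(m)$, with $\Omega$ in its range, such that
\begin{equation}\label{inter}
 e^{-tH_u}U=Ue^{-t(H^\circ-u\cdot h^\circ)},\qquad
 e^{iu\cdot h}U=Ue^{iu\cdot h^\circ},\qquad t\ge0,\ u\in\R^p .
\end{equation}
\end{definition}

Write $g_\zeta(x)=\pi^{-n/4}e^{\zeta\cdot x-|x|^2/2}$ for $\zeta\in\R^n$. In the situation of Definition \ref{d2} we have $\Omega=U(g_0\otimes q_0)$, where $q_0$ is a lowest eigenvector of $S$. A finite reversible chain is an example with $n=0$. The scalar Ornstein--Uhlenbeck process and the Bene\v s diffusion with drift $\tanh x$, observed through $h(x)=x$, are examples with $n=N=1$.

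The classification rests on two propositions. For a unitary representation of a Lie group, we call \emph{algebra of generators} the real vector space of its self-adjoint infinitesimal generators, restricted to the smooth vectors. It is a finite dimensional Lie algebra for the bracket $\{A,B\}=i(AB-BA)$.

\begin{proposition}\label{p1}
Suppose that the filter is not infinite dimensional at $(\nu,T)$, for some admissible $\nu$ and some $T>0$. Then there are a closed subspace $\cK\subset L^2(m)$ containing $\Omega$, and an irreducible unitary representation on $\cK$ of a simply connected Lie group, with the following properties.
\begin{itemize}
\item[(1)] The algebra of generators $\fg$ is generated by the restrictions of $1,H,h_1,\dots,h_p$.
\item[(2)] For $u\in\R^p$, the one-parameter subgroups generated by $H-u\cdot h$ and $u\cdot h$ are the restrictions to $\cK$ of $e^{isH_u}$ and $e^{isu\cdot h}$.
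\end{itemize}
\end{proposition}

This is proved in Section \ref{s4}, using a rank bound from Section \ref{s3}. The second proposition is proved in Section \ref{s5}.

\begin{proposition}\label{p2}
If a representation as in Proposition \ref{p1} exists, then $(X,h)$ is of Kalman--Wonham type.
\end{proposition}

We can now state and prove the main theorem.

\begin{theorem}\label{main}
Under Conditions \ref{c1} and \ref{c2}, exactly one of the following holds.
\begin{itemize}
\item[(I)] The filter is infinite dimensional at $(\nu,T)$ for every admissible prior $\nu$ and every $T>0$.
\item[(II)] The pair $(X,h)$ is of Kalman--Wonham type.
\end{itemize}
In case (II), for the prior with density proportional to $\Omega$, the filter $\pi_t$ has a density proportional to $U(g_{\zeta_t}\otimes q_t)$, where
\begin{equation}\label{rec}
 \dif\zeta_t^a=-\omega_a\zeta^a_t\,\dif t+\lambda_a\cdot\dif Y_t,\qquad
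 \dif q_t=-Sq_t\,\dif t+\sum_{j=1}^pk_jq_t\circ\dif Y^j_t,
\end{equation}
with initial values $\zeta_0=0$ and $q_0$.
\end{theorem}

\begin{proof}
If (I) fails, then (II) holds by Propositions \ref{p1} and \ref{p2}. Conversely, assume (II). The description of $\pi_t$ through \eqref{rec} is Lemma \ref{explicit} below. The normalising constant can be absorbed into $q_t$. Hence $(\pi_T(\varphi_i))_{i\le r}$ lies in the range of the smooth map
\[
 \R^n\times\CC^N\ni(\zeta,q)\longmapsto
 \big({\rm Re}\,\langle\varphi_i,U(g_\zeta\otimes q)\rangle\big)_{i\le r}.
\]
This range is Lebesgue null when $r>n+2N$. Since the prior proportional to $\Omega$ is admissible, (I) fails.
\end{proof}

Case (II) is easy to rule out in examples, without computing $\Omega$.

\begin{corollary}\label{cor}
Case (I) holds in each of the following situations.
\begin{itemize}
\item[(1)] For some $u\in\R^p$, the image of $m$ under $u\cdot h$ is not carried by a finite set, and its null sets are not those of Lebesgue measure on $\R$.
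\item[(2)] $X$ is the diffusion with generator $\frac12\Delta+\nabla V\cdot\nabla$ on a connected Riemannian manifold, $V$ and $h$ are smooth, and $|\nabla(u\cdot h)|$ is not constant for some $u\in\R^p$.
\end{itemize}
\end{corollary}

Part (1) applies to every sensor with infinite essential range that is bounded from one side, such as the length of the $M/M/\infty$ queue. It also applies to every non-constant continuous sensor on a connected closed manifold. For reversible diffusions, this turns the algebraic theorem of \cite{KSY} into a theorem on the filter itself. Part (2) contains the cubic sensor.

\vskip 0.3cm
Section \ref{s2} collects the facts we need about Feynman--Kac semigroups and about the filter as a functional of $Y$. Section \ref{s3} bounds the rank of its derivative. Sections \ref{s4} and \ref{s5} contain the proofs of Propositions \ref{p1} and \ref{p2}. Lemma \ref{explicit} and Corollary \ref{cor} are proved in the Appendix.

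\section{Preliminaries}\label{s2}

\subsection{Notations}

The space $L^2(m)$ is complex, with norm $\|\cdot\|$ and scalar product $\langle\cdot,\cdot\rangle$, antilinear in the first variable. The domain of an operator $A$ is $D(A)$. Analytic means real analytic, unless stated otherwise. Given $\nu$ and $T$, we write $\mH=L^2([0,T];\R^p)$ and $Z=(h(X_s))_{s\le T}$, which is a random element of $\mH$. The symbol $\E_\nu$ denotes integration over the signal only.

\subsection{The Feynman--Kac semigroups}\label{s22}

The potential $\frac12|h|^2-u\cdot h$ is bounded below by $-\frac12|u|^2$, and it is integrable along the paths. The Feynman--Kac formula for bounded potentials and the monotone convergence theorem for forms \cite[Vol.~I, Theorem S.14]{RS} show that $H_u$ is densely defined and self-adjoint, with
\begin{equation}\label{fk}
 e^{-tH_u}f(x)=\E_x\Big[f(X_t)\exp\int_0^t\big(u\cdot h-\tfrac12|h|^2\big)(X_s)\,\dif s\Big].
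\end{equation}
The weight is strictly positive, so $e^{-tH_u}$ is positivity improving. The lowest eigenvalue of $H$ is therefore simple and $\Omega$ can be taken strictly positive \cite[Vol.~IV, Theorem XIII.44]{RS}. In the sense of forms,
\begin{equation}\label{basic}
 |h|^2\le2H,\qquad H_u\ge\tfrac12H-|u|^2 ,
\end{equation}
and all the $H_u$ have the same form domain. By \eqref{basic} and the spectral theorem, $e^{-tH_u}$ and $h_je^{-tH_u}$ are bounded operators that depend analytically on $t>0$. The operator $e^{-tH_u}$ is injective.

\subsection{The filter as a functional of the observation}

Given $X$, the process $Y$ is a Brownian motion with a Cameron--Martin drift. Bayes' rule gives the Kallianpur--Striebel formula (see \cite{BC})
\begin{equation}\label{ks}
 \pi_T(\varphi)=\frac{\rho(\varphi)}{\rho(1)},\qquad
 \rho(\varphi)=\E_\nu\big[\varphi(X_T)\Lambda(Z)\big],\qquad
 \Lambda(z)=\exp\Big(\int_0^Tz\cdot\dif Y-\tfrac12\|z\|_{\mH}^2\Big).
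\end{equation}
The law of $Y$ on $[0,T]$ has density $\rho(1)>0$ with respect to Wiener measure $\gamma$. So we may work under $\gamma$. For $v,w\in\mH$ and bounded $\varphi$, put
\begin{gather*}
 \Lambda^w(z)=\exp\big(\langle z,w\rangle_{\mH}-\tfrac12\|z\|_{\mH}^2\big),\qquad
 \rho^w(\varphi)=\E_\nu\big[\varphi(X_T)\Lambda^w(Z)\big],\\
 D_v\rho(\varphi)=\E_\nu\big[\varphi(X_T)\langle Z,v\rangle_{\mH}\Lambda(Z)\big],\qquad
 D_v\rho^w(\varphi)=\E_\nu\big[\varphi(X_T)\langle Z,v\rangle_{\mH}\Lambda^w(Z)\big].
\end{gather*}

Fix an orthonormal basis $(e_i)$ of $\mH$, and write $z_i=\langle z,e_i\rangle_{\mH}$ and $\xi_i=\int_0^Te_i\cdot\dif Y$. Under $\gamma$ the $\xi_i$ are independent standard Gaussian variables. We use the version $\sum_iz_i\xi_i$ of the stochastic integral in \eqref{ks}. A measurable function of $\xi$ is called \emph{partially analytic} if, for each $k$ and almost every $(\xi_i)_{i>k}$, it is analytic in $(\xi_1,\dots,\xi_k)\in\R^k$.

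\begin{lemma}\label{wiener}
Let $\varphi$ be bounded, and let $v,w$ belong to the span of $e_1,\dots,e_{k_0}$.
\begin{itemize}
\item[(1)] The functions $\rho(\varphi)$ and $\pi_T(\varphi)$ are partially analytic. The derivative of $\rho(\varphi)$ in the direction $(v_i)$ is $D_v\rho(\varphi)$.
\item[(2)] The zero set of a partially analytic function has $\gamma$-measure $0$ or $1$.
\item[(3)] There are probability measures $\gamma_k$ equivalent to $\gamma$, not depending on $v$ or $\varphi$, such that $\int|D_v\rho(\varphi)-D_v\rho^w(\varphi)|\,\dif\gamma_k\to0$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Write $\Lambda(z)=\exp\big(\sum_{i\le k}(z_i\xi_i-z_i^2/2)\big)\Lambda_{>k}(z)$. The second factor depends only on $(\xi_i)_{i>k}$ and has mean one under $\gamma$. Hence $0<\E_\nu\Lambda_{>k}(Z)<\infty$ almost surely. The first factor is entire in $(\xi_1,\dots,\xi_k)$, and on compact subsets of $\CC^k$ it is bounded uniformly in $z$. So $\rho(\varphi)$ is entire in these variables and can be differentiated under the expectation. Also $\rho(1)>0$ for all their real values.

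(2) For almost every $(\xi_i)_{i>k}$, the section of the zero set is either Lebesgue null or all of $\R^k$. So for every $k$ the zero set agrees almost surely with an event that depends only on $(\xi_i)_{i>k}$. Kolmogorov's zero-one law applies.

(3) Let $k\ge k_0\vee2$. Under $\gamma_k$ let the $\xi_i$ be independent, with law $N(w_i,1/k)$ for $i\le k$ and $N(0,1)$ for $i>k$. Then $\sum_iz_i\xi_i$ is Gaussian with mean $\langle z,w\rangle_{\mH}$ and variance
\[
 \sigma_k^2(z)=\frac1k\sum_{i\le k}z_i^2+\sum_{i>k}z_i^2
 \le\|z\|_{\mH}^2-\frac12\sum_{i\le k_0}z_i^2 .
\]
Since $\sigma_k(z)\to0$, the quantity $|\langle z,v\rangle_{\mH}|\int|\Lambda(z)-\Lambda^w(z)|\,\dif\gamma_k$ tends to zero for each $z$. It is at most
\[
 2|\langle z,v\rangle_{\mH}|\exp\Big(\langle z,w\rangle_{\mH}-\frac14\sum_{i\le k_0}z_i^2\Big),
\]
which is bounded in $z$. Dominated convergence under $\E_\nu$ gives the claim.
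\end{proof}

The last lemma of this section gives the filter in the exceptional case. Its proof is in Appendix \ref{appA}.

\begin{lemma}\label{explicit}
Suppose that $(X,h)$ is of Kalman--Wonham type, and that the prior has density proportional to $\Omega$. Then for each $T>0$, almost surely, $\pi_T$ has a density proportional to $U(g_{\zeta_T}\otimes q_T)$, where $(\zeta,q)$ solves \eqref{rec}.
\end{lemma}

\section{The rank of the derivative of the filter}\label{s3}

In this section and the next, $\nu$ is admissible and the filter is not infinite dimensional at $(\nu,T)$. Thus there is an integer $r\ge1$ such that
\begin{equation}\label{hyp}
 (\pi_T(\varphi_1),\dots,\pi_T(\varphi_r))\text{ has no density, for any }\varphi_1,\dots,\varphi_r\in\cC .
\end{equation}
Let $\psi_0$ be the density of the measure $\varphi\mapsto\E_\nu[\varphi(X_{T/2})\exp(-\frac12\int_0^{T/2}|Z_s|^2\dif s)]$. This measure is non-zero and dominated by $\nu P_{T/2}$. So $\psi_0$ is a non-zero, non-negative element of $L^2(m)$.

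For $l\ge1$, $\mathbf t=(t_0,\dots,t_l)\in(0,\infty)^{l+1}$ and $\mathbf u=(u_0,\dots,u_l)\in(\R^p)^{l+1}$, define
\begin{align*}
 F(\mathbf t,\mathbf u)&=e^{-t_lH_{u_l}}\cdots e^{-t_0H_{u_0}}\psi_0,\\
 G_{ij}(\mathbf t,\mathbf u)&=e^{-t_lH_{u_l}}\cdots e^{-t_iH_{u_i}}\,h_j\,
 e^{-t_{i-1}H_{u_{i-1}}}\cdots e^{-t_0H_{u_0}}\psi_0,
\end{align*}
where $1\le i\le l$ and $1\le j\le p$. These are real elements of $L^2(m)$ that depend analytically on $\mathbf t$. The vector $G_{ij}$ is the response of the unnormalised filter to an infinitesimal jump of $Y^j$ at the $i$th switching time.

\begin{lemma}\label{jump}
For all $l$, $\mathbf t$ and $\mathbf u$, the vectors $G_{ij}(\mathbf t,\mathbf u)$ span a space of dimension at most $r$.
\end{lemma}

\begin{proof}
Assume first that $t_0+\dots+t_l=T/2$. Put $s_i=T/2+t_0+\dots+t_{i-1}$. Let $w\in\mH$ be equal to $0$ on $[0,T/2]$ and to $u_i$ on $(s_i,s_i+t_i]$. For $0<\eps<\min_it_i$, let $v_{ij}^\eps\in\mH$ have $j$th component $\eps^{-1}I_{(s_i-\eps,s_i]}$ and all other components zero. By \eqref{fk}, the Markov property and symmetry, for $\varphi\in\cC$ we have
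\[
 D_{v^\eps_{ij}}\rho^w(\varphi)=\langle\varphi,G^\eps_{ij}\rangle .
\]
Here $G_{ij}^\eps$ is obtained from $G_{ij}$ by replacing $h_je^{-t_{i-1}H_{u_{i-1}}}$ with
\[
 \frac1\eps\int_0^\eps e^{-sH_{u_{i-1}}}h_je^{-(t_{i-1}-s)H_{u_{i-1}}}\,\dif s .
\]
The same formula with $|\varphi|$ and $|h_j|$ justifies the use of Fubini's theorem. As $\eps\to0$, $G^\eps_{ij}\to G_{ij}$ in $L^2(m)$.

Suppose that $r+1$ of the $G_{ij}$ are linearly independent. Then so are the corresponding $G^\eps_{ij}$, for small $\eps$. Since $\cC$ has dense span, there are $v_0,\dots,v_r\in\mH$ and $\varphi_0,\dots,\varphi_r\in\cC$ with
\[
 \det\big(D_{v_b}\rho^w(\varphi_a)\big)_{0\le a,b\le r}\ne0 .
\]
Choose the basis $(e_i)$ so that $w,v_0,\dots,v_r$ lie in the span of $e_1,\dots,e_{k_0}$. By Lemma \ref{wiener}(3), the matrix $(D_{v_b}\rho(\varphi_a))$ is invertible with positive $\gamma_k$-probability for large $k$. Hence it is invertible with positive $\gamma$-probability. The matrix of the derivatives of $\pi_T(\varphi_a)$ in the directions $v_b$ is
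\[
 \frac1{\rho(1)}\Big(D_{v_b}\rho(\varphi_a)-\pi_T(\varphi_a)\,D_{v_b}\rho(1)\Big)_{a,b}.
\]
The subtracted matrix has rank at most one. So some fixed $r\times r$ minor is non-zero with positive probability, and then almost surely by Lemma \ref{wiener}(1) and (2).

Let $A$ be the set of rows of this minor. For almost every $(\xi_i)_{i>k_0}$, the map $(\xi_1,\dots,\xi_{k_0})\mapsto(\pi_T(\varphi_a))_{a\in A}$ is a submersion outside a Lebesgue null set. It therefore sends the Gaussian measure to an absolutely continuous measure. Integrating over $(\xi_i)_{i>k_0}$, we contradict \eqref{hyp}.

If $t_0+\dots+t_l<T/2$, increase $t_l$ until the sum is $T/2$. This applies the same injective operator to all the $G_{ij}$, so the bound holds in this case too. Thus the Gram determinant of any $r+1$ of the $G_{ij}$ vanishes on a non-empty open set of $\mathbf t$. Being analytic, it vanishes on all of $(0,\infty)^{l+1}$.
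\end{proof}

\begin{proposition}\label{rank}
For all $l$ and $\mathbf u$, the map $\mathbf t\mapsto F(\mathbf t,\mathbf u)$ has rank at most $r+1$ at every point.
\end{proposition}

\begin{proof}
The form of $H_{u_{i-1}}-H_{u_i}$ is that of $(u_i-u_{i-1})\cdot h$. Hence
\[
 \partial_{t_i}F-\partial_{t_{i-1}}F=\sum_{j=1}^p(u_i-u_{i-1})_j\,G_{ij},\qquad1\le i\le l .
\]
All the partial derivatives of $F$ therefore lie in the span of $\partial_{t_0}F$ and the $G_{ij}$. Now apply Lemma \ref{jump}.
\end{proof}

\section{Proof of Proposition \ref{p1}}\label{s4}

The proof has three steps. We first build a finite dimensional manifold on which $H$ and the $h_j$ act as vector fields. We then show that the Lie algebra they generate there is finite dimensional. Finally we integrate this algebra to a group.

\subsection{The invariant manifold}

Let $d\le r+1$ be the largest rank attained by any of the maps $\mathbf t\mapsto F(\mathbf t,\mathbf u)$. Take a point where it is attained, and freeze all but $d$ suitably chosen coordinates of $\mathbf t$. This gives an analytic immersion
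\[
 \iota:O\to L^2(m),
\]
where $O$ is an open ball in $\R^d$ (a point if $d=0$). Each $\iota(y)$ is non-negative and non-zero.

\begin{lemma}\label{fields}
Let $A$ be one of $H,h_1,\dots,h_p$. There is an analytic vector field $\Xi_A$ on $O$ with the following property. For every differential operator $P$ with analytic coefficients and every $y\in O$,
\begin{equation}\label{act}
 (P\iota)(y)\in D(A)\qquad\text{and}\qquad A\,(P\iota)(y)=(P\,\Xi_A\,\iota)(y).
\end{equation}
\end{lemma}

\begin{proof}
Fix $u\in\R^p$. The map $(s,y)\mapsto e^{-sH_u}\iota(y)$, $s>0$, is obtained from one of the maps $F$ by freezing coordinates. So its rank is at most $d$. Its $y$-derivatives are linearly independent, because $e^{-sH_u}$ is injective. Hence its $s$-derivative is a linear combination of them. At $s=1$ this reads
\[
 H_ue^{-H_u}\iota(y)=e^{-H_u}\sum_{a=1}^df_u^a(y)\,\partial_a\iota(y).
\]
The coefficients $f^a_u$ are analytic, by Cramer's rule applied to the Gram matrix. By the spectral theorem, an identity $H_ue^{-H_u}f=e^{-H_u}g$ implies $f\in D(H_u)$ and $H_uf=g$. Therefore $H_u\iota=\sum_af_u^a\partial_a\iota$.

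Taking $u=0$ gives \eqref{act} for $A=H$ and $P=1$. If $u$ is the $j$th unit vector, then $h_j\iota=H\iota-H_u\iota$, which gives the case $A=h_j$ and $P=1$. Since $A$ is closed, we can take limits of difference quotients in the identity $A\iota=\Xi_A\iota$. This yields $A\partial^\alpha\iota=\partial^\alpha\Xi_A\iota$ for every multi-index $\alpha$, and \eqref{act} follows.
\end{proof}

Fix $y_0\in O$ and put $\psi=\iota(y_0)$. By Lemma \ref{fields}, every word in $H,h_1,\dots,h_p$ can be applied to $\psi$. Let $\cV$ be the complex linear span of the resulting vectors, including $\psi$ itself. Let $\fe$ be the complex Lie algebra of operators on $\cV$ generated by $1,H,h_1,\dots,h_p$. Its generators are symmetric. So each $A\in\fe$ has an adjoint $A^*\in\fe$, with $\langle Af,g\rangle=\langle f,A^*g\rangle$ for $f,g\in\cV$.

\begin{lemma}\label{orbit}
The space $\cT=\{A\psi:A\in\fe\}$ is finite dimensional. For every $A\in\fe$ and $f\in\cV$ there is a constant $C$ such that $\|A^kf\|\le C^{k+1}k!$ for all $k\ge0$.
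\end{lemma}

\begin{proof}
If \eqref{act} holds for $A$ and $B$, then it holds for $[A,B]$ with the operator $[\Xi_B,\Xi_A]$. So every Lie polynomial $A$ in the generators satisfies \eqref{act}, with $\Xi_A$ the sum of a constant and a complex vector field with analytic coefficients. Hence $\cT$ is contained in the span of $\psi$ and the vectors $\partial_a\iota(y_0)$.

Every $f\in\cV$ has the form $(P\iota)(y_0)$, and then $A^kf=(P\,\Xi_A^k\,\iota)(y_0)$. The map $\iota$ and the coefficients of $\Xi_A$ extend to bounded holomorphic functions on a complex polydisc of some radius $2\delta$ around $y_0$. Apply Cauchy's estimate $k$ times, reducing the radius by $\delta/k$ each time. This bounds $\Xi^k_A\iota$ by $C(Ck)^k$ on the polydisc of radius $\delta$. One more Cauchy estimate takes care of $P$, and $k^k\le e^kk!$.
\end{proof}

\subsection{The dimension of $\fe$}

\begin{lemma}\label{rigid}
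We have $\dim\fe\le(\dim\cT)^2+2\dim\cT$.
\end{lemma}

\begin{proof}
The subspace $\fe_0=\{A\in\fe:A\psi=A^*\psi=0\}$ has codimension at most $2\dim\cT$. If $A\psi=0$ and $B\in\fe$, then $AB\psi=[A,B]\psi\in\cT$. So for $A\in\fe_0$ both $A$ and $A^*$ map $\cT$ into itself, and their restrictions to $\cT$ are adjoint to each other. Since $\psi\in\cT$, the kernel of the restriction map $\fe_0\to{\rm End}(\cT)$ is
\[
 \fe_1=\{A\in\fe:\ A\cT=A^*\cT=0\}.
\]
It remains to show that $\fe_1=0$.

Let $A\in\fe_1$, $B\in\fe$ and $C=[A,B]$. Then $C\psi=AB\psi-BA\psi=0$, so $C\cT\subset\cT$. For $f,g\in\cT$,
\[
 \langle Cf,g\rangle=\langle Bf,A^*g\rangle-\langle BAf,g\rangle=0 .
\]
Thus $C\cT=0$. The same argument applies to $C^*=-[A^*,B^*]$, because $A^*\in\fe_1$. Hence $\fe_1$ is an ideal of $\fe$.

This ideal annihilates $\psi$. If it annihilates a vector $f$, then it annihilates $Bf$ for every $B\in\fe$, since $ABf=[A,B]f+BAf$. By induction it annihilates $\cV$, which means that $\fe_1=0$.
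\end{proof}

\subsection{Proof of Proposition \ref{p1} (continued)}

We use the following theorem of Flato, Simon, Snellman and Sternheimer \cite{FSSS}. Let a finite dimensional real Lie algebra act by skew-symmetric operators on a dense invariant subspace of a Hilbert space. Assume that every vector of this subspace is analytic for each element of a basis of the algebra. Then the action is the restriction of the differential of a unitary representation of the simply connected group.

By Lemmas \ref{orbit} and \ref{rigid}, this applies to the skew-symmetric elements of $\fe$. We obtain a unitary representation $\mathsf R$ on the closure $\overline{\cV}$. Let $A$ be $H_u$ or $u\cdot h$. By Nelson's analytic vector theorem \cite[Vol.~II, Theorem X.39]{RS}, the closure of $A|_{\cV}$ is self-adjoint in $\overline\cV$. It is therefore the generator of the corresponding one-parameter subgroup of $\mathsf R$. It is also a restriction of the self-adjoint operator $A$ of $L^2(m)$, so the two resolvents agree on $\overline\cV$. Hence this subgroup is the restriction of $e^{isA}$ to $\overline\cV$.

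In particular $\overline\cV$ is invariant under the spectral projections of $H$. It thus contains $\langle\Omega,\psi\rangle\Omega$, and $\langle\Omega,\psi\rangle>0$. Let $\cK$ be the smallest closed $\mathsf R$-invariant subspace containing $\Omega$. A bounded operator on $\cK$ that commutes with $\mathsf R$ commutes with $e^{isH}$. So it maps $\Omega$ to a multiple of $\Omega$, the lowest eigenvalue being simple. As $\Omega$ is cyclic, the operator is a scalar. The representation on $\cK$ is therefore irreducible. It has properties (1) and (2), which completes the proof of Proposition \ref{p1}.

\section{Proof of Proposition \ref{p2}}\label{s5}

Let $\cD\subset\cK$ be the space of smooth vectors. We regard $\fg$ as a Lie algebra of symmetric operators on $\cD$, and write ${\rm ad}\,P=\{P,\cdot\}$. For $P,B\in\fg$,
\begin{equation}\label{conj}
 e^{isP}Be^{-isP}=e^{s\,{\rm ad}P}B\qquad\text{on }\cD .
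\end{equation}
By Schur's lemma, the centre of $\fg$ is $\R1$. Let $\fj$ be the ideal generated by $1,h_1,\dots,h_p$, so that $\fg=\fj+\R H$. For the standard facts on Lie algebras used below we refer to \cite{Ja}.

\subsection{The structure of $\fj$}

\begin{lemma}\label{structure}
The algebra $\fj$ is the direct sum of two commuting ideals $\fn$ and $\fs$ of $\fg$. The ideal $\fn$ is a Heisenberg algebra of some dimension $2n+1\ge1$, with centre $\R1$. The ideal $\fs$ is semisimple or zero. Moreover, for every $A\in\fj$ there is $B\in\fg$ such that
\begin{equation}\label{dom}
 \|Af\|^2\le\langle f,Bf\rangle,\qquad f\in\cD .
\end{equation}
\end{lemma}

\begin{proof}
The elements $A\in\fg$ that satisfy \eqref{dom} for some $B$ form a linear subspace. By \eqref{conj}, this subspace is invariant under all the maps $e^{s\,{\rm ad}P}$, so it is an ideal. It contains $1$, and it contains the $h_j$ by \eqref{basic}. Hence it contains $\fj$.

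\emph{Step 1: every abelian ideal of $\fg$ is contained in $\R1$.} If $P$ belongs to such an ideal, then \eqref{conj} gives $e^{isP}H_ue^{-isP}=H_u+s\{P,H_u\}$. The left side is bounded below uniformly in $s\in\R$, so $\{P,H_u\}=0$. Since $1$ and the $H_u$ generate $\fg$, the element $P$ is central.

\emph{Step 2: the nilradical.} Let $\fn$ be the largest nilpotent ideal of $\fj$. It is invariant under the derivations of $\fj$. So $\fn$, its centre, and the terms $\fn^1=\fn$, $\fn^{k+1}=\{\fn,\fn^k\}$ of its lower central series are ideals of $\fg$. By Step 1, the centre of $\fn$ is $\R1$.

Let $c$ be the largest integer with $\fn^c\ne0$. If $c\ge3$, then $\{\fn^{c-1},\fn^{c-1}\}\subset\fn^{2c-2}=0$. By Step 1, $\fn^{c-1}$ would then be central, contradicting $\fn^c\ne0$. Hence $c\le2$ and $\{\fn,\fn\}\subset\R1$. Thus $\fn$ is a Heisenberg algebra.

\emph{Step 3: $\{\fn,\fj\}\subset\R1$.} For $P\in\fn$ we have $({\rm ad}P)^3=0$ on $\fg$. Let $A\in\fj$, and apply \eqref{dom} to $e^{-isP}f$. This gives
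\[
 \Big\|\Big(A+s\{P,A\}+\frac{s^2}2\{P,\{P,A\}\}\Big)f\Big\|^2
 \le\langle f,(e^{s\,{\rm ad}P}B)f\rangle=O(s^2),\qquad s\to\infty .
\]
Therefore $\{P,\{P,A\}\}=0$ for all $P\in\fn$. The expression $\{P,\{P',A\}\}$ is symmetric in $P,P'\in\fn$, by the Jacobi identity and because $\{P,P'\}$ is central. By polarisation it vanishes identically. So $\{P',A\}$ lies in the centre of $\fn$.

\emph{Step 4: the Levi factor.} Let $\fr$ be the solvable radical of $\fj$. Then $\{\fr,\fr\}\subset\fn$, and Step 3 shows that $\fr$ is nilpotent. So $\fr=\fn$. Levi's theorem gives $\fj=\fn\oplus\fs$, with $\fs$ semisimple or zero. Since $\fs=\{\fs,\fs\}$, Step 3 and the Jacobi identity yield $\{\fs,\fn\}=0$. Consequently $\fs$ is the second derived algebra of $\fj$, and so it is an ideal of $\fg$.
\end{proof}

Every derivation of $\fs$ is inner. We can therefore write
\begin{equation}\label{split}
 H=Q+S,\qquad h_j=\ell_j+k_j,
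\end{equation}
where $S,k_j\in\fs$, $\ell_j\in\fn$, and $Q\in\fg$ commutes with $\fs$. Then $\fg=(\fn+\R Q)+\fs$. From $\{h_i,h_j\}=0$ we get $\{k_i,k_j\}=0$.

\subsection{The splitting of $\cK$}

\begin{lemma}\label{tensor}
There is a unitary identification $\cK=L^2(\R^n)\otimes\CC^N$, with $N<\infty$, under which $\fs$ acts on the second factor. The algebra $\fn+\R Q$ acts on the first factor. The elements of $\fn$ are the real affine combinations of the $x_a$ and $-i\partial_a$, and $Q$ is the Weyl quantisation of a real polynomial of degree at most two.
\end{lemma}

\begin{proof}
By the Stone--von Neumann theorem \cite[Chapter 1]{Fo}, $\cK=L^2(\R^n)\otimes\cK'$, with $\fn$ acting on the first factor by the Schr\"odinger representation. A bounded operator that commutes with the group of $\fn$ acts on $\cK'$ only. This is the case for the group of $\fs$.

The derivation ${\rm ad}\,Q$ of $\fn$ annihilates $1$. So it equals ${\rm ad}\,Q_1$, where $Q_1$ is the Weyl quantisation of a real polynomial of degree at most two. The group $e^{isQ_1}$ implements the automorphisms $e^{s\,{\rm ad}Q}$ of $\fn$ \cite[Chapter 4]{Fo}. Hence $e^{isQ}=e^{isQ_1}\otimes M_s$ for a unitary group $M_s$ on $\cK'$. The operators $1\otimes M_s$ commute with the groups of $\fn$, $\fs$ and $Q$. By irreducibility they are scalars. After adding a constant to $Q_1$, we have $Q=Q_1\otimes1$. It follows that the group of $\fs$ acts irreducibly on $\cK'$.

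Let $(S_i)$ be a basis of $\fs$. Summing \eqref{dom} over this basis gives
\[
 \sum_i\|S_if\|^2\le\Big\langle f,\Big(C+\sum_ib_iS_i\Big)f\Big\rangle,\qquad f\in\cD,
\]
for some $C\in\fn+\R Q$ and real numbers $b_i$. Take $f=g_0\otimes f'$, where $f'\in\cK'$ is a unit vector that is smooth for $\fs$. Then $\sigma^2=\sum_i\|S_if'\|^2$ satisfies $\sigma^2\le\langle g_0,Cg_0\rangle+|b|\sigma$. So $\fs$ consists of bounded operators.

The operator norm is then a norm on $\fs$ that is invariant under inner automorphisms. Hence $\fs$ is a compact semisimple algebra, or zero. By Weyl's theorem its simply connected group is compact. An irreducible unitary representation of a compact group is finite dimensional, so $\dim\cK'<\infty$.
\end{proof}

\subsection{Proof of Proposition \ref{p2} (continued)}

It remains to bring $Q$ and the $\ell_j$ to the form \eqref{model}.

Since $H$ is bounded below and $S$ is a matrix, $Q$ is bounded below. Conjugation by the group of $\fn$ translates the symbol of $Q$, so the quadratic part of this symbol is non-negative. Suppose that it is degenerate. Then there is a non-central $P\in\fn$ with $\{P,H\}=\{P,Q\}\in\R1$. As in Step 1 of Lemma \ref{structure}, semiboundedness forces $\{P,H\}=0$. So $e^{isP}\Omega$ is a multiple of $\Omega$ for all $s$. This is impossible, because $P$ has no eigenvectors.

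The quadratic part is therefore positive definite. By Williamson's theorem \cite{Wi}, an affine symplectic change of variables puts it in diagonal form. Such a change is implemented by a unitary operator of $L^2(\R^n)$. We may thus assume that
\[
 Q=\sum_{a=1}^n\omega_a\,b_a^*b_a,\qquad
 \ell_j=\frac1{\sqrt2}\sum_{a=1}^n\big(\lambda_{aj}b_a^*+\overline{\lambda_{aj}}\,b_a\big),\qquad
 b_a=\frac{x_a+\partial_a}{\sqrt2},
\]
with $\omega_a>0$ and $\lambda_{aj}\in\CC$. Here the additive constants in \eqref{split} have been moved into $S$ and the $k_j$. Then $\Omega=g_0\otimes q_0$.

Finally we show that the $\lambda_{aj}$ can be taken real. For $u,u'\in\R^p$ and $t>0$, put
\[
 \beta=\frac12\sum_{a=1}^ne^{-t\omega_a}\,\overline{(\lambda_a\cdot u)}\,(\lambda_a\cdot u').
\]
The formula for the scalar product of two coherent states gives, for real $s$,
\[
 \big\langle e^{su\cdot h}\Omega,\,e^{-tH}e^{su'\cdot h}\Omega\big\rangle
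 =e^{s^2(\beta_0+\beta)}\,\big\langle e^{su\cdot k}q_0,\,e^{-tS}e^{su'\cdot k}q_0\big\rangle,
\]
where $\beta_0=\frac14\sum_a(|\lambda_a\cdot u|^2+|\lambda_a\cdot u'|^2)$. The left side is strictly positive. The last factor is a finite sum $\sum_ic_ie^{s\kappa_i}$ with real $\kappa_i$, so its argument converges as $s\to\infty$. Hence $e^{is^2{\rm Im}\,\beta}$ converges, and ${\rm Im}\,\beta=0$.

This holds for all $t,u,u'$. So for each frequency $\omega$ the $p$ vectors $(\lambda_{aj})_{a:\,\omega_a=\omega}$, $1\le j\le p$, have a real Gram matrix. A unitary transformation of the modes of frequency $\omega$ maps all of them to real vectors. Its second quantisation preserves $Q$ and $g_0$. After these transformations, $\ell_j=\sum_a\lambda_{aj}x_a$ with real coefficients.

Let $U$ be the resulting identification of $L^2(\R^n)\otimes\CC^N$ with $\cK$. The operators in \eqref{split} are now those of \eqref{model}, and property (2) of Proposition \ref{p1} gives \eqref{inter}. This completes the proof of Proposition \ref{p2}.

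\appendix

\section{Proof of Lemma \ref{explicit}}\label{appA}

Let $y:[0,T]\to\R^p$ be continuous, with $y_0=0$. Define
\[
 \zeta^a_t=\lambda_a\cdot y_t-\omega_a\int_0^te^{-\omega_a(t-s)}\lambda_a\cdot y_s\,\dif s,\qquad
 \alpha_t=\frac12\sum_a\omega_a\int_0^t(\zeta^a_s)^2\,\dif s .
\]
Define also $q_t=e^{y_t\cdot k}\tilde q_t$, where $\frac{\dif}{\dif t}\tilde q_t=-e^{-y_t\cdot k}Se^{y_t\cdot k}\tilde q_t$ and $\tilde q_0=q_0$. These functions depend continuously on $y$ in the uniform norm. Since the $k_j$ commute, the pair $(\zeta,q)$ solves \eqref{rec} when $y=Y$.

Now let $y$ be piecewise linear. We have
\[
 \tfrac12(-\partial_a^2+x_a^2-1)g_\zeta=\big(\zeta^ax_a-\tfrac12(\zeta^a)^2\big)g_\zeta .
\]
So $f_t=e^{\alpha_t}g_{\zeta_t}\otimes q_t$ solves $\partial_tf_t=-(H^\circ-\dot y_t\cdot h^\circ)f_t$, with $Uf_0=\Omega$. By \eqref{fk} and \eqref{inter}, for every bounded real $\varphi\in L^2(m)$,
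\begin{equation}\label{wz}
 \rho^{\dot y}(\varphi)=\Big(\int\Omega\,\dif m\Big)^{-1}e^{\alpha_T}\big\langle\varphi,U(g_{\zeta_T}\otimes q_T)\big\rangle .
\end{equation}

Take for $y$ the dyadic linear interpolation $Y^{(l)}$ of $Y$. Let $\Pi_l$ be the orthogonal projection of $\mH$ onto the corresponding step functions. Then $\langle z,\dot Y^{(l)}\rangle_{\mH}=\int_0^T\Pi_lz\cdot\dif Y$. So for each $z$ we have $\Lambda^{\dot Y^{(l)}}(z)\to\Lambda(z)$ in $L^1(\gamma)$, and all these variables have mean at most one. By dominated convergence, the left side of \eqref{wz} tends to $\rho(\varphi)$ in $L^1(\gamma)$. The right side converges almost surely to its value at $y=Y$. Letting $\varphi$ run through a countable determining family proves the lemma.

\section{Proof of Corollary \ref{cor}}

By Theorem \ref{main}, it suffices to show that neither situation can occur in case (II). So assume (II), and fix $u\in\R^p$.

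(1) By \eqref{inter},
\[
 \int e^{isu\cdot h}\,\Omega^2\,\dif m
 =\exp\Big(-\frac{s^2}4\sum_a(\lambda_a\cdot u)^2\Big)\,\big\langle q_0,e^{isu\cdot k}q_0\big\rangle .
\]
Thus the law of $u\cdot h$ under $\Omega^2m$ is the convolution of a Gaussian law with a finitely supported law. If the Gaussian law is a Dirac mass, the convolution is carried by a finite set. Otherwise it is equivalent to Lebesgue measure. The measures $\Omega^2m$ and $m$ have the same null sets, so situation (1) is excluded.

(2) By \eqref{inter}, $e^{isu\cdot h}\Omega\in D(H)$ for all real $s$. Conjugation by $e^{isu\cdot h^\circ}$ replaces $-i\partial_a$ with $-i\partial_a+s\lambda_a\cdot u$, and it preserves the norm of $S$. Hence, in $L^2(m)$,
\[
 \lim_{s\to\infty}s^{-2}e^{-isu\cdot h}He^{isu\cdot h}\Omega
 =\frac12\sum_a\omega_a(\lambda_a\cdot u)^2\,\Omega .
\]
On its domain, $H$ acts as the differential operator $-\frac12\Delta-\nabla V\cdot\nabla+\frac12|h|^2$, and $\Omega$ is smooth by elliptic regularity. So the same expression converges pointwise to $\frac12|\nabla(u\cdot h)|^2\Omega$. Since $\Omega>0$ almost everywhere, $|\nabla(u\cdot h)|^2=\sum_a\omega_a(\lambda_a\cdot u)^2$ is constant. This excludes situation (2).

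\end{document}
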